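\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\hel}{\operatorname{hel}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\AL}{A_{\mathcal L}}

\title{The Price of Non-manipulability Beyond Two-Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collina, Fullerton, Liu and Weinberg recently showed that independent learners in any finite game can have no swap regret while being jointly non-manipulable by an optimizer. Over a known horizon $T$, their swap regret is $O(T/\log T)$. Their manipulability gap, the optimizer's gain from dynamic over static play, is $o(T)$ with no rate that is uniform over games. We determine the optimal trade-off between these two quantities.
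\begin{itemize}
\item For every $R\in[\sqrt T,T]$ we give algorithms with swap regret $O(R)$ against arbitrary opponents and gap $O(T^2/R^2+\sqrt{T\log T})$. The constants depend only on the numbers of players and actions.
\item We prove that the first term is optimal up to a constant factor and that the second has the optimal exponent. In particular, the best common bound on regret and gap is $\Theta(T^{2/3})$. Already in a $2\times2\times2$ game, \emph{every} pair of algorithms with $O(\sqrt T)$ regret is jointly manipulable.
\item We give algorithms that do not know the horizon and have swap regret and gap $\widetilde O(T^{2/3})$ at every time $T$.
\end{itemize}
\end{abstract}

\section{Introduction}

Suppose that several sellers on a platform delegate their pricing to learning algorithms. Each seller wants her algorithm to have low regret whatever her competitors do. The sellers would also like the platform to gain nothing by varying its policy over time to steer their algorithms. They must arrange this without knowing the platform's objective and without correlating their random choices.

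Collina, Fullerton, Liu and Weinberg~\cite{CFLW} call the second property \emph{joint non-manipulability}. Their main theorem says that it is compatible with no swap regret in every finite game. The guarantee takes effect slowly, however. Their bound on average regret is $O(1/\log T)$, so it reaches $\varepsilon$ only after $e^{\Omega(1/\varepsilon)}$ rounds. Their bound on the platform's gain contains a term that is controlled only by compactness, and their algorithms must know the horizon. Since regret $O(\sqrt T)$ is attainable when manipulation is ignored, we ask how much regret non-manipulability really costs.

Our first result (Theorem~\ref{thm:main}) achieves
\[
 \text{swap regret } O(R)
 \qquad\text{and}\qquad
 \text{manipulability gap } O\!\left(T^2/R^2+\sqrt{T\log T}\right)
\]
for every $R\in[\sqrt T,T]$, in the model of~\cite{CFLW}. Our second result is a pair of lower bounds that apply to all algorithms (Theorems~\ref{thm:lower} and~\ref{thm:floor}). Together they show that, for $\alpha,\beta<1$, regret $T^{\alpha+o(1)}$ and gap $T^{\beta+o(1)}$ are attainable in every game if and only if
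\[
 \beta\ \ge\ \max\{2-2\alpha,\ 1/2\}.
\]
At the balanced point the rate is $\Theta(T^{2/3})$, with no logarithmic factor. Our third result (Theorem~\ref{thm:anytime}) attains this rate up to logarithms without knowledge of the horizon. When the horizon is known, the same construction has exactly the asymptotic menu obtained in~\cite{CFLW}, so it strengthens their main theorem directly.

\subsection{Context \& Related Work}

\paragraph{Non-manipulability for one learner.}
Deng, Schneider and Sivan~\cite{DSS} showed that a no-swap-regret learner holds the optimizer to its Stackelberg value, which static play approaches if the learner has no weakly dominated action. Lin and Chen~\cite{LC} give finite-time versions of both statements. In such games, regret $O(\sqrt T)$ is therefore compatible with non-manipulability. We show that a second learner destroys this compatibility. The language of menus is due to Arunachaleswaran, Collina and Schneider~\cite{ACS}.

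\paragraph{Non-manipulability for several learners.}
The closest work is~\cite{CFLW}, and we know of no later improvement of its bounds. We use four of its ideas: approachability through equilibria of an auxiliary game, encoding a request in a static mixed action, detecting defection from importance-weighted payoffs, and optimizer utilities that bet on the learners' deviations. That paper also shows that one particular algorithm, Blum--Mansour, is jointly manipulable. Our lower bound shows that the regret rate alone forces such a failure in some game. D'Andrea~\cite{DA} studies an optimizer facing several learners whose long-run response is a correlated equilibrium. Both papers observe that independent learners can produce correlation by varying their play over time, which we also exploit.

\paragraph{Approachability and bandit feedback.}
The approachability step of~\cite{CFLW} descends from Blackwell's theorem~\cite{Bl} and its response-based versions~\cite{BS,AFFLS}. Our fallback algorithm is the reduction of Blum and Mansour~\cite{BM} with implicit exploration~\cite{Neu}, a combination analyzed by Huang and Pan~\cite{HP}. The use of a log-barrier to offset the variance of importance weights appears in~\cite{LLWZ}. Here we apply it to equilibria.

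\paragraph{Key Takeaways.}
A static optimizer can tell the learners what it wants only through the frequencies of its actions. If the average regret is at most $\rho$, the message must fit into a perturbation of size $\rho$, and reading it takes $\rho^{-2}$ rounds. A dynamic optimizer does not have to wait. We show that this delay is unavoidable, and that it is the only loss above the scale $\sqrt{T\log T}$ of sampling noise.

Our bounds concern the dependence on $T$. We do not obtain constants polynomial in the size of the game, and our algorithms compute equilibria, in keeping with the hardness result of~\cite{CFLW}. The lower bound with exponent approaching $1/2$ uses games with more and more learners.

\section{Preliminaries}

\paragraph{Game and repeated-play model.}
Player $0$ is the optimizer and players $1,\dots,n-1$ are the learners. Player $i$ has a finite action set $A_i$ and a utility $u_i:A\to[-1,1]$, where $\AL=\prod_{i\ge1}A_i$ and $A=A_0\times\AL$. Functions on $A$ are extended linearly to $\R^A$, and hence to mixed actions. For a profile $x$ of mixed learner actions, let $q(x)=\bigotimes_i x_i$. We write $m=|A_0|$ and assume $m\ge2$.

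In round $t$ the learners choose a profile $x^{(t)}$, and we put $q^{(t)}=q(x^{(t)})$. The optimizer sees this profile and the past, and picks an action $c^{(t)}$, possibly at random. The learners then sample their actions $a_i^{(t)}$ independently. Each learner observes only $c^{(t)}$ and her own action and realized utility. The learners know $u_1,\dots,u_{n-1}$ but not $u_0$, and they break all ties by common fixed rules.

The notation $O(\cdot)$ hides constants that depend only on $n$ and the sizes of the action sets. The notation $\widetilde O(\cdot)$ also hides powers of $\log T$.

\paragraph{Regret and manipulability.}
For $a,b\in A_i$, define the gain from replacing $a$ by $b$ as
\[
 g_{iab}(c,\ba)=\one\{a_i=a\}\bigl(u_i(c,b,a_{-i})-u_i(c,\ba)\bigr)\in[-2,2].
\]
Learner $i$'s \emph{swap regret} is $\sum_a\max_b\sum_{t\le T}g_{iab}(c^{(t)},\ba^{(t)})$. Her \emph{external regret} is defined in the same way with a single $b$ for all $a$, so it is no larger. All regret bounds refer to the expectations of these quantities. A bound holds \emph{against arbitrary opponents} if it holds however the other players choose $(c^{(t)},a^{(t)}_{-i})$, provided they do not see learner $i$'s current sample.

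\begin{definition}[Manipulability gap]
Let $W_T(\pi,u_0)$ be the optimizer's expected total payoff under policy $\pi$ when all learners follow their algorithms. Let $y^{\otimes T}$ be the static policy that draws each action independently from $y$. Then
\[
 \Gap_T=\sup_{\|u_0\|_\infty\le1}\Bigl[\sup_\pi W_T(\pi,u_0)-\sup_{y\in\Delta(A_0)}W_T(y^{\otimes T},u_0)\Bigr].
\]
\end{definition}

Joint non-manipulability in~\cite{CFLW} means that the bracket is $o(T)$ for every $u_0$. The bracket is $2T$-Lipschitz in $u_0$, so by compactness this is equivalent to $\Gap_T=o(T)$.

The horizon-$T$ \emph{menu} is the convex set of expected empirical distributions on $A$ that optimizer policies can induce. Let $E_\NE$ be the compact set of pairs $(y,x)$ such that $x$ is a Nash equilibrium among the learners when the optimizer plays $y$. The menus of~\cite{CFLW} converge to $S_\NE=\conv\{y\otimes q(x):(y,x)\in E_\NE\}$.

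\paragraph{Approachability.}
Call a set $E$ of pairs $(y,x)$ \emph{sufficient} if, for every $U\in\R^A$, it contains a pair in which $y$ maximizes $\langle U,\,\cdot\otimes q(x)\rangle$ over $\Delta(A_0)$. To \emph{approach} $E$, the learners start with $U=0$. In each round they select such a pair $(y^{(t)},x^{(t)})$, play $x^{(t)}$, and add $(e_{c^{(t)}}-y^{(t)})\otimes q^{(t)}$ to $U$. This is Algorithm~1 of~\cite{CFLW}. Each increment has squared Euclidean norm at most $2$ and nonpositive inner product with $U$. After any number $s$ of rounds, therefore,
\begin{equation}\label{eq:approach}
 \Bigl\|\sum_t (e_{c^{(t)}}-y^{(t)})\otimes q^{(t)}\Bigr\|_1\le\sqrt{2|A|s}.
\end{equation}

For $\eta>0$ and real bonuses $w=(w_i(b))$, let $E_{\eta,w}$ be the set of pairs $(y,x)$ in which every $x_i$ has full support and
\begin{equation}\label{eq:barrier}
 u_i(y,b,x_{-i})+w_i(b)+\frac{\eta}{x_i(b)}\quad\text{does not depend on } b\in A_i .
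\end{equation}

\begin{lemma}\label{lem:sufficient}
The set $E_{\eta,w}$ is sufficient.
\end{lemma}

\begin{proof}
The maximizer of $\langle v,p\rangle+\eta\sum_b\ln p(b)$ over a simplex is unique, interior and continuous in $v$. Let learner $i$ respond with this maximizer for $v(b)=u_i(y,b,x_{-i})+w_i(b)$, and let the optimizer best respond with utility $U$. Kakutani's theorem gives a fixed point, and \eqref{eq:barrier} is its first-order condition.
\end{proof}

\section{Jointly Non-Manipulable Algorithms with Optimal Rates}\label{sec:upper}

A static optimizer should be able to name its preferred outcome with a very short message. The construction of~\cite{CFLW} uses a net of Nash responses, whose size grows with the accuracy. We let the optimizer request an approximate \emph{correlated} equilibrium instead. These form a polytope, and a linear objective is maximized at a vertex. Near each optimizer strategy, a constant number of messages then suffices at every accuracy.

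Fix $R\in[\sqrt T,T]$ and put $\rho=\min\{R/T,\,T^{-1/4}\}$. Our bounds are trivial for bounded $T$, so we assume $|A_i|\rho\le1/2$ for every learner.

\paragraph{The target.}
Let $(y,x)\in E_{\rho,0}$. Averaging \eqref{eq:barrier} over $b\sim x_i$ shows that its common value is $u_i(y,x)+|A_i|\rho$. This gives the first relation below, and comparing \eqref{eq:barrier} at $a$ and $b$ gives the second:
\begin{equation}\label{eq:identity}
 x_i(b)\ge\frac\rho3,
 \qquad
 g_{iab}(y\otimes q(x))+\rho\,\frac{x_i(a)}{x_i(b)}=\rho .
\end{equation}
For $\ba\in\AL$, let $x^{\ba}$ be the \emph{trembling profile} in which learner $i$ plays each action other than $a_i$ with probability $\rho/3$. Put $Q=\conv\{q(x^{\ba}):\ba\in\AL\}$. By multilinearity and \eqref{eq:identity}, $q(x)\in Q$ whenever $(y,x)\in E_{\rho,0}$.

We measure the separation of messages in the Hellinger distance $\hel(y,z)=\|\sqrt y-\sqrt z\|_2$, which satisfies $\|y-z\|_1\le2\hel(y,z)$.

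\begin{lemma}[Codebook]\label{lem:codebook}
There is a finite set of \emph{codewords} $(z,r)\in\Delta(A_0)\times Q$ such that:
\begin{enumerate}
\item the \emph{keys} $z$ of distinct codewords are at Hellinger distance $\Omega(\rho)$;
\item $g_{iab}(z\otimes r)\le O(\rho)$ for every codeword and all $i,a,b$;
\item for every $(y,x)\in E_{\rho,0}$ and $\|u_0\|_\infty\le1$, some codeword has
$u_0(z\otimes r)\ge u_0(y\otimes q(x))-2m\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a maximal $\rho$-separated subset of $\Delta(A_0)$ in the $\ell_1$ norm. For $y'\in\mathcal N$, let
\[
 C(y')=\{r\in Q:\ g_{iab}(y'\otimes r)\le3\rho\ \text{ for all } i,a,b\}.
\]
This is a linear image of a polytope cut out of $\Delta(\AL)$ by $O(1)$ inequalities, so it has $O(1)$ vertices.

Call $\bar y\in\Delta(A_0)$ an \emph{anchor} if $\sqrt{\bar y_c}\in\rho\mathbb Z$ for all but at most one $c$. A \emph{label} of $\bar y$ is a vertex of some $C(y')$ with $\|y'-\bar y\|_1\le9m\rho$. By a volume bound, each anchor has $O(1)$ labels. A Hellinger ball of radius $3\rho$ contains at most $m7^{m-1}$ anchors. Hence there is an integer $M=O(1)$ such that at most $M$ anchor--label pairs have their anchor in any such ball.

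We assign keys to the anchor--label pairs $(\bar y,r)$ one at a time. The simplex is connected and contains a point at Hellinger distance more than $1/2$ from $\bar y$. So there are $M+1$ candidates at distances exactly $0,\rho/M,\dots,\rho$ from $\bar y$, and these are pairwise at least $\rho/M$ apart. Say that an earlier key \emph{blocks} a candidate if their distance is less than $\rho/(2M)$. Each key blocks at most one candidate, and a blocking key has its anchor within $3\rho$ of $\bar y$. Some candidate $z$ is therefore unblocked, and we make $(z,r)$ a codeword. This gives property~1. Property~2 holds because $\|z-y'\|_1\le(9m+2)\rho$.

For property~3, choose $y'\in\mathcal N$ with $\|y-y'\|_1\le\rho$. By \eqref{eq:identity}, $q(x)\in C(y')$. So some vertex $r$ of $C(y')$ has $u_0(y\otimes r)\ge u_0(y\otimes q(x))$. Let $c^*$ maximize $u_0(e_c\otimes r)$. Define an anchor by
\[
 \sqrt{\bar y_c}=\rho\max\bigl\{\lfloor\sqrt{y_c}/\rho\rfloor-1,\,0\bigr\}\qquad(c\ne c^*),
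\]
with the remaining mass on $c^*$. For $c\ne c^*$ we have $0\le y_c-\bar y_c\le4\rho$. Thus $\|y-\bar y\|_1\le8m\rho$, and $r$ is a label of $\bar y$. Its key satisfies
\[
 \sqrt{z_c}\le\sqrt{\bar y_c}+\rho\le\max\{\sqrt{y_c},\rho\}\qquad(c\ne c^*),
\]
so $z_c\le y_c+\rho^2$ for these $c$. Against $r$, each such action earns between $0$ and $2$ less than $c^*$. Hence $u_0(z\otimes r)\ge u_0(y\otimes r)-2m\rho^2$.
\end{proof}

\paragraph{The common script.}
A \emph{script} is a rule that prescribes $x^{(t)}$ as a function of the optimizer's earlier actions. Every learner can compute it on her own. Our script decodes afresh in every round and realizes the requested distribution by a deterministic schedule. Put $\Lambda=C_0\sqrt{T\ln(e\rho^2T)}$ for a large constant $C_0$. Since $\rho^2T\ge1$, we have $\Lambda\le C_0\rho T$. Round $t$ proceeds as follows.
\begin{enumerate}
\item \textbf{Decode.} Let $(z^{(t)},r^{(t)})$ be the codeword whose key is nearest in Hellinger distance to the empirical distribution $\widehat y^{(t-1)}$ of the optimizer's past actions. Use any codeword when $t=1$. Write $r^{(t)}=\sum_{\ba}\mu^{(t)}(\ba)\,q(x^{\ba})$ with $\mu^{(t)}\in\Delta(\AL)$.
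\item \textbf{Schedule.} The \emph{deficit} of $\ba$ is $\sum_{s\le t}\mu^{(s)}(\ba)$ minus the number of times $x^{\ba}$ has been prescribed. Prescribe $x^{\ba}$ for an $\ba$ of largest deficit.
\item \textbf{Check.} After observing $c^{(t)}$, compute
\[
 Z_t=\sum_{s\le t}\bigl(e_{c^{(s)}}\otimes q^{(s)}-z^{(s)}\otimes r^{(s)}\bigr).
\]
If $\|Z_t\|_1>\Lambda$, abandon these steps and approach $E_{\rho,0}$ in all remaining rounds.
\end{enumerate}

\begin{lemma}[Static attainability]\label{lem:static}
Suppose that the learners follow the script and $C_0$ is large enough. For every codeword $(z,r)$ and $\|u_0\|_\infty\le1$, the policy $z^{\otimes T}$ earns at least $Tu_0(z\otimes r)-O(\rho^{-2})$ in expectation.
\end{lemma}

\begin{proof}
First consider the script with the check disabled. After each round the deficits sum to zero. They all exceed $-1$, because only a positive deficit is ever decremented. Thus, for all $t$,
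\begin{equation}\label{eq:schedule}
 \Bigl\|\sum_{s\le t}(q^{(s)}-r^{(s)})\Bigr\|_1\le2|\AL|.
\end{equation}
The Chernoff bound in each coordinate and the inequality $\mathrm{kl}(p',p)\ge(\sqrt{p'}-\sqrt p)^2$ for Bernoulli relative entropy give
\begin{equation}\label{eq:hellinger}
 \Pr\bigl[\hel(\widehat y^{(t)},z)\ge\varepsilon\bigr]\le2m\,e^{-t\varepsilon^2/m}.
\end{equation}
The decoding rule ensures $\hel(z^{(t+1)},z)\le2\hel(\widehat y^{(t)},z)$. Since the keys are $\Omega(\rho)$-separated, the expected number of wrongly decoded rounds is at most
\[
 1+\sum_{t\ge1}2m\,e^{-\Omega(\rho^2t)}=O(\rho^{-2}).
\]
The action $c^{(t)}$ is independent of $q^{(t)}$, so the expected payoff is $\E\sum_tu_0(z\otimes q^{(t)})$. By \eqref{eq:schedule}, this is at least $Tu_0(z\otimes r)-O(\rho^{-2})$.

It remains to account for the check. Write
\[
 Z_t=\sum_{s\le t}(e_{c^{(s)}}-z)\otimes q^{(s)}
 +z\otimes\sum_{s\le t}(q^{(s)}-r^{(s)})
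 +\sum_{s\le t}(z-z^{(s)})\otimes r^{(s)} .
\]
We bound the sub-Gaussian norm of $\max_{t\le T}\|Z_t\|_1$ by the triangle inequality. The first sum is a martingale with bounded increments, and it contributes $O(\sqrt T)$ by the maximal Azuma inequality. The second contributes $O(1)$ by \eqref{eq:schedule}. By \eqref{eq:hellinger}, $\|z-z^{(s)}\|_1$ has sub-Gaussian norm $O(s^{-1/2})$, so the third contributes $O(\sqrt T)$. For large $C_0$, the check therefore fails with probability $O(1/(\rho^2T))$. This changes the expected payoff by $O(\rho^{-2})$.
\end{proof}

\paragraph{Protection against defection.}
A script controls a learner's regret only while the other learners follow it. The next lemma removes this assumption. For a given script, let $\sigma^{(t)}_{ib}\le1$ be the variance of $u_i(c^{(t)},b,a_{-i})$ when $a_{-i}$ is drawn from the prescribed profile $x^{(t)}_{-i}$.

\begin{lemma}[Auditing]\label{lem:audit}
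Let $0<\eta\le1$ and $B\ge\max\{\eta H,1/\eta\}$. Suppose that an $H$-round script satisfies
\begin{equation}\label{eq:audit}
 x_i^{(t)}(b)\ge\frac\eta3
 \qquad\text{and}\qquad
 \sum_{t\le s}\Bigl[g_{iab}(e_{c^{(t)}}\otimes q^{(t)})
 +\eta\,\frac{x_i^{(t)}(a)}{x_i^{(t)}(b)}\,\sigma_{ib}^{(t)}\Bigr]\le B
\end{equation}
for every optimizer sequence, all $s,t\le H$, and all $i,a,b$. Then there are learner algorithms with two properties.
\begin{enumerate}
\item Each has swap regret $O(B)$ against arbitrary opponents, at every time $s\le H$.
\item If all learners use them, then against any optimizer they all play the script for all $H$ rounds, except with probability $O(e^{-\eta B})$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:audit}. We can now prove our main theorem.

\begin{theorem}\label{thm:main}
For every finite game, every $T\ge2$ and every $R\in[\sqrt T,T]$, there is a profile of independent learning algorithms such that each learner has swap regret $O(R)$ against arbitrary opponents, and
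\[
 \Gap_T=O\!\left(\frac{T^2}{R^2}+\sqrt{T\log T}\right).
\]
\end{theorem}

\begin{proof}
Define the \emph{target} of round $t$ to be $z^{(t)}\otimes r^{(t)}$ while the script decodes, and $y^{(t)}\otimes q^{(t)}$ while it approaches $E_{\rho,0}$. By the check and \eqref{eq:approach}, every prefix sum of $e_{c^{(t)}}\otimes q^{(t)}$ is within
\[
 \Lambda+2+\sqrt{2|A|T}=O(\Lambda)
\]
of the corresponding sum of targets in the $\ell_1$ norm.

We verify \eqref{eq:audit} with $H=T$ and $\eta=\rho$. All prescribed probabilities are at least $\rho/3$. Replacing each $e_{c^{(t)}}\otimes q^{(t)}$ by its target changes the sum by $O(\Lambda)=O(\rho T)$. After this replacement, an approachability round contributes at most $\rho$, by \eqref{eq:identity}. In a decoding round the gain at the target is at most $O(\rho)$, by Lemma~\ref{lem:codebook}. The variance term of such a round is at most $3\sigma_{ib}^{(t)}=O(\rho)$, because the other learners play one fixed profile with probability $1-O(\rho)$. So Lemma~\ref{lem:audit} applies with some $B$ satisfying $\rho T\le B=O(\rho T)$. It gives swap regret $O(R)$. The event that compliant learners leave the script changes the payoff of any policy by at most $O(Te^{-\rho^2T})=O(\rho^{-2})$.

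Fix $u_0$, and let $V$ be the maximum of $u_0(z\otimes r)$ over codewords. By Lemma~\ref{lem:codebook}, every target has value at most $V+2m\rho^2$. Every policy therefore earns at most
\[
 TV+O(\rho^2T+\Lambda+\rho^{-2}).
\]
By Lemma~\ref{lem:static}, some static policy earns at least $TV-O(\rho^{-2})$. Finally, $\rho^2T\le\sqrt T$, $\Lambda=O(\sqrt{T\log T})$ and $\rho^{-2}\le T^2/R^2+\sqrt T$.
\end{proof}

\section{Lower Bounds for Joint Non-Manipulability}\label{sec:lower}

We now show that both terms in Theorem~\ref{thm:main} reflect real obstructions. The learners in this section may know $T$, observe all past actions and use unlimited computation. We say that a profile has \emph{static regret at most $R$} if, when all learners follow it, each has external regret at most $R$ against every static optimizer. This is much weaker than the guarantee of Theorem~\ref{thm:main}.

Both games contain $N=2h-1$ \emph{voters} with actions in $\{0,1\}$. Let $S$ be the number of voters playing $1$, and let $M=\one\{S\ge h\}$ be their majority. Under a product distribution, a union bound over sets of $h$ voters gives
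\begin{equation}\label{eq:majority}
 \E M\le(\E S)^h .
\end{equation}

\paragraph{The relay game.}
There are $2h$ learners, and every player has actions $\{0,1\}$. Learner $1$ has utility $\one\{a_1=c\}$. The other $N$ learners are the voters, and voter $i$ has utility $\one\{a_i=a_1\}$.

We will construct an optimizer that wants learner $1$ to play $1$ some of the time and wants the majority to stay at $0$. A static optimizer must then keep learner $1$ nearly indifferent. For about $T^2/R^2$ rounds, the learners cannot tell it from an optimizer with the opposite preferences.

\begin{theorem}\label{thm:lower}
For every $h\ge1$ there is $c_h>0$ with the following property. If
\[
 \sqrt T\le R\le c_hT^{1-1/(h+2)},
\]
then every profile with static regret at most $R$ in the relay game has $\Gap_T\ge c_hT^2/R^2$.
\end{theorem}

Thus two learners cover the range $R\le c_1T^{2/3}$, and four learners cover $R\le c_2T^{3/4}$. Beyond that range, the second term of Theorem~\ref{thm:main} dominates.

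\begin{proof}
Put
\[
 \rho=\frac RT,\qquad
 L=\bigl\lceil(200\rho)^{-2}\bigr\rceil\le T,\qquad
 \lambda=\frac{L}{20T},\qquad
 \kappa=4\Bigl(\frac{\lambda}{40}\Bigr)^{1/h}.
\]
We have $\lambda=\Omega(1/(\rho^2T))$ and $\rho^{h+2}\le c_h^{h+2}/T$. So for small $c_h$,
\begin{equation}\label{eq:small}
 \rho\le1/100\qquad\text{and}\qquad 200N\rho\le\kappa .
\end{equation}
Exchanging $0$ and $1$ for all players preserves the learners' utilities. We may therefore assume that, against the uniform static optimizer, $M=1$ in at least $L/2$ of the first $L$ rounds in expectation. Define
\[
 f=a_1+(2c-1)\Bigl(\frac14-a_1-\frac S\kappa\Bigr)+(1-2a_1)\frac S\kappa,
 \qquad
 u_0=\lambda f-cM .
\]
Since $\lambda\le1/20$ and $\lambda/\kappa\le10$, we have $\|u_0\|_\infty\le22N$. We normalize at the end.

\emph{A dynamic optimizer.}
Under the learners' current product distribution, let $p=\E a_1$ and $\sigma=\E S/\kappa$. The optimizer plays $c=1$ exactly when $p+\sigma<1/4$. By independence,
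\[
 \E f=p+\bigl|\tfrac14-p-\sigma\bigr|+(1-2p)\sigma .
\]
If $p\ge\frac14$, this equals $2p-\frac14+(2-2p)\sigma\ge\frac14$. If $p<\frac14$, it is at least
\[
 p+\tfrac12\bigl(|\tfrac14-p-\sigma|+\sigma\bigr)\ge p+\tfrac12(\tfrac14-p)\ge\tfrac18 .
\]
Whenever $c=1$, \eqref{eq:majority} gives $\E M\le(\kappa/4)^h=\lambda/40$. This policy thus earns at least $\lambda/8-\lambda/40=\lambda/10$ per round.

\emph{Every static optimizer.}
Fix $y$ and put $\epsilon=2y(1)-1$. Expectations now refer to a uniformly random round, in which $c$ is independent of the learners' actions. Let $p=\E a_1$. The regret bounds for the deviations to $0$ and to $1$, summed over the voters where appropriate, say that
\[
 -\epsilon p\le\rho,\quad
 \epsilon(1-p)\le\rho,\quad
 \E[S(1-2a_1)]\le N\rho,\quad
 \E[(N-S)(2a_1-1)]\le N\rho .
\]
The first two inequalities give $\epsilon(\frac14-p)\le\rho$. The third gives $\E S\le N(\rho+2p)$, and hence $-\epsilon\,\E S\le3N\rho$. By \eqref{eq:small},
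\[
 \E f\le p+\rho+4N\rho/\kappa\le p+0.03 .
\]
There are three cases.
\begin{itemize}
\item If $\epsilon<-50\rho$, then $p\le0.02$, so $\E u_0\le\lambda/20$.
\item If $\epsilon>50\rho$, then $1-p\le0.02$. The fourth inequality gives $\E[N-S]\le N(\rho+2(1-p))\le N/20$. By Markov's inequality $\E M\ge0.9$, so $\E u_0\le1.03\lambda-0.45<0$.
\item Suppose $|\epsilon|\le50\rho$. The relative entropy of $y$ with respect to the uniform distribution is at most $\epsilon^2$. By Pinsker's inequality, the two laws of the first $L-1$ optimizer actions are within total variation distance $\sqrt{(L-1)\epsilon^2/2}<1/4$. So under $y$, the majority is $1$ in at least $L/4$ of the first $L$ rounds in expectation. Hence $\E M\ge5\lambda$. Since $y(1)\ge1/4$, we get $\E u_0\le1.03\lambda-1.25\lambda<0$.
\end{itemize}
The dynamic policy therefore beats every static policy by at least $T\lambda/20=L/400$. Dividing $u_0$ by $22N$ and decreasing $c_h$ if necessary completes the proof.
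\end{proof}

\paragraph{The majority game.}
The second obstruction persists even when the regret is nearly linear. An optimizer that wants to play a pure action can send a message only by departing from it. Departures of frequency $\delta$ incur a cost proportional to $\delta T$, and they take $1/\delta$ rounds to be noticed.

Let the learners be $N\ge3$ voters, and let $A_0=\{0,1,\star\}$. Voter $i$ has utility $\one\{a_i=c\}$ if $c\in\{0,1\}$, and utility $\one\{a_i=M\}$ if $c=\star$.

\begin{theorem}\label{thm:floor}
For every odd $N\ge3$ there is $c'_N>0$ with the following property. If $R=c'_NT^{1-1/N}\ge1$, then every profile with static regret at most $R$ in the majority game has $\Gap_T\ge\sqrt R/32$.
\end{theorem}

\begin{proof}
Put $\rho=R/T$ and $L=\lceil\sqrt R\,\rceil$. By symmetry we may assume that, if the optimizer always plays $\star$, then $M=1$ in at least $L/2$ of the first $L$ rounds in expectation. Define
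\[
 u_0(0,\ba)=\frac{S}{4N}-\frac\rho2,\qquad u_0(1,\ba)=-1,\qquad u_0(\star,\ba)=-M .
\]
Consider the dynamic optimizer that plays $0$ when the current product distribution has $\E S\ge2N\rho$, and plays $\star$ otherwise. By \eqref{eq:majority}, its total payoff is at least
\[
 -T(2N\rho)^h=-(2N)^h\sqrt{T\rho^N}\,\sqrt R\ \ge\ -\sqrt R/32,
\]
provided $c'_N$ is small.

Now fix a static $y$ and consider a uniformly random round. Let $P$ be the probability of the event that $c=1$, or that $c=\star$ and $M=1$. The voters' gains from unilaterally deviating to $0$ sum to $S$ outside this event, and to at least $-S$ on it. The regret bounds thus give $\E S\le N\rho+2NP$. Consequently,
\[
 \E u_0=y(0)\Bigl(\frac{\E S}{4N}-\frac\rho2\Bigr)-P\ \le\ -\frac P2-\frac{\rho\,y(0)}4 .
\]
If $y(0)+y(1)\ge1/(2L)$, then, since $P\ge y(1)$, the total payoff is at most $-R/(8L)\le-\sqrt R/16$. Otherwise the first $L$ actions all equal $\star$ with probability at least $1/2$. Then $TP\ge L/4$, and the total payoff is at most $-L/8\le-\sqrt R/8$. In both cases the dynamic optimizer gains at least $\sqrt R/32$.
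\end{proof}

Combining the three theorems gives the following description of what is attainable. Each statement holds for swap regret and for external regret.

\begin{corollary}\label{cor:frontier}\leavevmode
\begin{enumerate}
\item Every game admits regret and gap $O(T^{2/3})$. In a $2\times2\times2$ game, one of them must be $\Omega(T^{2/3})$.
\item Every game admits jointly non-manipulable algorithms with regret $O(R(T))$ if and only if $R(T)/\sqrt T\to\infty$.
\item Let $\alpha,\beta<1$. Every game admits regret at most $T^{\alpha+o(1)}$ together with gap at most $T^{\beta+o(1)}$ if and only if $\beta\ge\max\{2-2\alpha,1/2\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The positive statements follow from Theorem~\ref{thm:main}. For part~1, apply Theorem~\ref{thm:lower} with $h=1$ and $R=c_1T^{2/3}$. For part~2, if $R(T)=O(\sqrt T)$ along a subsequence, then the same theorem gives $\Gap_T=\Omega(T)$ along it. For part~3, Theorem~\ref{thm:floor} with $N\to\infty$ gives $\beta\ge1/2$, which settles the case $\alpha\ge3/4$. If $\alpha<3/4$, apply Theorem~\ref{thm:lower} with $h=2$ and $R=T^{\alpha'}$, and let $\alpha'$ decrease to $\max\{\alpha,1/2\}$. This gives $\beta\ge\min\{2-2\alpha,1\}$. Since $\beta<1$, it follows that $\beta\ge2-2\alpha$.
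\end{proof}

\section{Anytime Algorithms and the Nash Menu}\label{sec:anytime}

The algorithms of Section~\ref{sec:upper} use the horizon, and their menus may extend beyond $S_\NE$. At the balanced rate, we can remove both features at a logarithmic cost.

\begin{theorem}\label{thm:anytime}
Every finite game has a profile of independent learning algorithms, not depending on the horizon, with the following guarantees at every $T\ge2$. Each learner has swap regret $O(T^{2/3}\log T)$ against arbitrary opponents, and $\Gap_T=\widetilde O(T^{2/3})$. The menus converge in Hausdorff distance to a subset of $S_\NE$.

If the learners know $T$, the same bounds can be achieved with menus that converge to $S_\NE$ itself.
\end{theorem}

Sets of Nash equilibria can be curved, so we no longer try to use a constant number of messages. The optimizer instead transmits a real parameter one digit at a time, and the learners refine their response as digits become readable. A static strategy has $d=m-1$ free coordinates. The next lemma shows that $d$ parameters suffice, and that an error in them has only a quadratic cost. It is proved in Appendix~\ref{app:charts}. We abbreviate $u_0(y\otimes q(x))$ to $u_0(y,x)$.

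\begin{lemma}[Charts]\label{lem:charts}
There are $K_0=O(1)$ continuous maps $\psi_1,\dots,\psi_{K_0}:[0,1]^d\to E_\NE$ such that the union $E^*$ of their images is sufficient. Moreover, for every $\|u_0\|_\infty\le1$ there are $\nu\le K_0$ and $\theta^*\in[0,1]^d$ with
\[
 u_0(\psi_\nu(\theta))\ge\max_{E^*}u_0-O(\|\theta-\theta^*\|_\infty^2)
 \qquad\text{for all }\theta\in[0,1]^d .
\]
\end{lemma}

Extend this list by constant maps $\psi_{K_0+1},\psi_{K_0+2},\dots$ whose values are dense in $E_\NE$. The algorithm uses the first $K$ maps, where $K=K_0$ in the anytime version.

\paragraph{A code for all horizons.}
Put $\beta_j=j^3+j+2$ and $\omega_j=1/(\beta_1\cdots\beta_j)$, with $\omega_0=1$. Expand numbers in $[0,1]$ greedily as $\sum_{j\ge1}\delta_j\omega_j$, with digits $0\le\delta_j<\beta_j$. At position $j$, the digits $1,\dots,j$ are \emph{markers}. The digits $j+1,\dots,j+j^3$ are \emph{data digits}, and they stand for $0,\dots,j^3-1$. The two extreme digits have no meaning.

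A string of data digits in positions $k+1,\dots,J$ is read as the start of an expansion with bases $(k+1)^3,(k+2)^3,\dots$. It determines a closed subinterval of $[0,1]$ of length
\begin{equation}\label{eq:box}
 \prod_{j=k+1}^{J}j^{-3}=O(\omega_J/\omega_k),
\end{equation}
because $\prod_j\beta_j/j^3$ converges.

\paragraph{The algorithm.}
For each power of two $H$, \emph{epoch $H$} consists of rounds $H,\dots,2H-1$. The learners play fixed actions until $H$ exceeds a large constant. For later epochs, put
\[
 I_H=\min\{k:\omega_{k-1}\le H^{-1/3}\},
 \qquad
 J_H=\max\bigl\{J:\omega_{J+1}\ge\sqrt{(\ln H)/H}\bigr\}.
\]
We take the constant large enough that $I_H\ge K_0$. Both indices are $O(\log H)$, so
\begin{equation}\label{eq:scales}
 1/\omega_{I_H}=\widetilde O(H^{1/3}),\qquad \omega_{J_H}=\widetilde O(H^{-1/2}).
\end{equation}
The script for epoch $H$ is as follows.
\begin{enumerate}
\item \textbf{Decode.} Let $\widehat y$ be the empirical distribution of the first $H-1$ optimizer actions. Read the first $J_H$ digits of its first $d$ coordinates. Find the last marker among these digits in the first coordinate, and call its value $\nu$. Decoding succeeds if this marker exists, $\nu\le K$, and all later digits read in all $d$ coordinates are data digits. Those digits then determine a box $\Theta\subseteq[0,1]^d$.
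\item \textbf{Commit.} Choose $(y,x)\in\psi_\nu(\Theta)$ minimizing $\|y-\widehat y\|_1$. Use $x$ as the nominal profile until $\|\sum_t(e_{c^{(t)}}-y)\|_1$, summed within the epoch, exceeds $C_1H^{2/3}$. Here $C_1$ is a large constant.
\item \textbf{Approach.} After that time, or if decoding fails, obtain nominal profiles by approaching $E^*$ for the rest of the epoch. The vector $U$ is updated with the nominal profiles.
\item \textbf{Explore.} In every round, prescribe to each learner her nominal mixed action, mixed with weight $H^{-1/3}$ on the uniform distribution.
\end{enumerate}
The learners run this script through Lemma~\ref{lem:audit}, starting a new audit in each epoch.

\begin{proof}[Proof of Theorem~\ref{thm:anytime}]
We may assume that $T$ is large. Let $H_*$ be the epoch containing $T$, and put $k=I_{H_*}$. Take $K=K_0$ in the anytime version and $K=k$ when the horizon is known. In both cases $K\le k$. Let $E_K$ be the union of the images of the first $K$ maps.

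\emph{Regret.}
By the commitment test and \eqref{eq:approach}, the scripted sum $\sum_te_{c^{(t)}}\otimes q^{(t)}$ over any prefix of epoch $H$ is within $O(H^{2/3})$ of a sum of points $y\otimes q(x)$, one per round, with $(y,x)\in E_K$. Every $g_{iab}$ is nonpositive at these points. All prescribed probabilities are at least $H^{-1/3}/|A_i|$. So Lemma~\ref{lem:audit} applies, conditionally on the earlier epochs, with $\eta=H^{-2/3}$ and $B=C_2H^{2/3}\ln H$ for a constant $C_2\ge1$. Swap regret is subadditive over epochs, which gives the regret bound. Compliant learners leave the script in epoch $H$ with probability $O(1/H)$. This affects the optimizer's payoff by $O(1)$ per epoch.

\emph{Dynamic play.}
Fix $\|u_0\|_\infty\le1$ and let $V=\max_{E_K}u_0$. By the previous paragraph, every policy earns at most $TV+O(T^{2/3})$.

\emph{Static play.}
There are $\nu\le K$ and $\theta^*$ such that
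\begin{equation}\label{eq:quadratic}
 u_0(\psi_\nu(\theta))\ge V-O(\|\theta-\theta^*\|_\infty^2)\qquad\text{for all }\theta .
\end{equation}
This follows from Lemma~\ref{lem:charts} if $V$ is attained on $E^*$, and otherwise we use a constant map. Let $y^*$ be the optimizer's component of $\psi_\nu(\theta^*)$. For $c\le d$, define $z_c$ by its digits. The first $k-1$ digits are those of $(1-d\omega_{k-1})y_c^*$, digit $k$ is the marker $\nu$, and the later digits are the data digits of an expansion of $\theta^*_c$. Then $\sum_{c\le d}z_c\le1$, so these coordinates define a point $z\in\Delta(A_0)$. It satisfies $\|z-y^*\|_1=O(H_*^{-1/3})$. Let the optimizer play $z^{\otimes T}$.

Consider an epoch $H\le H_*$ with $J=J_H\ge k$. Digit $J+1$ of $z_c$ is not extreme, so $z_c$ is at distance at least $\omega_{J+1}$ from every multiple of $\omega_J$. By Hoeffding's inequality, with probability $1-O(1/H)$ we have
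\[
 |\widehat y_c-z_c|<\sqrt{(\ln H)/H}\le\omega_{J+1}\qquad\text{for all }c\le d .
\]
On this event the first $J$ digits are read correctly. The learners then recover $\nu$ and a box $\Theta$ containing $\theta^*$. Their choice $(y,x)$ satisfies $\|y-\widehat y\|_1\le\|y^*-\widehat y\|_1$, and hence $\|y-z\|_1=O(H^{-1/3})$. For large $C_1$, the maximal Hoeffding inequality shows that the commitment lasts for the whole epoch with probability $1-O(1/H)$. By \eqref{eq:box} and \eqref{eq:quadratic}, the expected shortfall from $V$ per round, summed over any prefix of the epoch, is at most
\[
 O\bigl(H^{2/3}+H(\omega_{J_H}/\omega_k)^2\bigr).
\]
This bound also holds when $J_H<k$, since the ratio then exceeds one. By \eqref{eq:scales} it is $\widetilde O(T^{2/3})$. There are $O(\log T)$ epochs, so $z^{\otimes T}$ earns at least $TV-\widetilde O(T^{2/3})$. This proves the bound on the gap.

\emph{The menu.}
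We have shown that, uniformly over $\|u_0\|_\infty\le1$, the support function of the menu is within $\widetilde O(T^{-1/3})$ of that of $\conv\{y\otimes q(x):(y,x)\in E_K\}$. The same bound therefore holds for their $\ell_1$ Hausdorff distance. For $K=K_0$, this convex hull is a fixed subset of $S_\NE$. For $K=k\to\infty$, it converges to $S_\NE$ by density and compactness.
\end{proof}

\appendix
\section{Appendix}

\subsection{Handling Learner Defection: Proof of Lemma~\ref{lem:audit}}\label{app:audit}

The hypotheses imply $B\ge\sqrt H$. Fix learner $i$, and write $x_t=x_i^{(t)}$ for her prescribed mixed action and $a_t=a_i^{(t)}$ for her realized action. Let
\[
 v_t(b)=u_i(c^{(t)},b,a^{(t)}_{-i}),\qquad \bar v_t(b)=u_i(c^{(t)},b,x^{(t)}_{-i})
\]
be the actual and the scripted payoff of action $b$. She observes $v_t(a_t)$ and can compute all of $\bar v_t$.

\paragraph{Protocol.}
Put $\lambda=\eta/12$. For each pair $a\ne b$ she computes
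\[
 \xi_t=\frac{x_t(a)}{x_t(b)}\one\{a_t=b\}\bigl(v_t(b)-\bar v_t(b)\bigr),
 \qquad
 \zeta_t=-\frac1\lambda\ln(1-\lambda\xi_t),
\]
\[
 D_{ab}(s)=\sum_{t\le s}\bigl[x_t(a)\bar v_t(b)+\zeta_t-\one\{a_t=a\}v_t(a)\bigr].
\]
Here $|\lambda\xi_t|\le1/2$, so $|\zeta_t|\le1/\lambda$. She follows the script until some $D_{ab}$ exceeds $15B$. At that point she raises an alarm and uses the fallback described below in all remaining rounds.

\paragraph{No alarm without defection.}
Consider the execution in which all learners follow the script and ignore alarms. It agrees with the compliant execution up to the first alarm. Conditionally on the past and on $c^{(t)}$, we have $\E\xi_t=0$ and $\E\xi_t^2=x_t(a)^2\sigma_{ib}^{(t)}/x_t(b)$. Since $(1-u)^{-1}\le1+u+2u^2$ for $u\le1/2$,
\[
 \E e^{\lambda\zeta_t}\le\exp\Bigl(2\lambda^2\,\frac{x_t(a)}{x_t(b)}\,\sigma_{ib}^{(t)}\Bigr).
\]
We apply Ville's inequality and use $2\lambda\le\eta$. Except with probability $e^{-12\lambda B}=e^{-\eta B}$,
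\[
 \sum_{t\le s}\zeta_t\le12B+\eta\sum_{t\le s}\frac{x_t(a)}{x_t(b)}\,\sigma_{ib}^{(t)}
 \qquad\text{for all }s .
\]
The other terms of $D_{ab}(s)$ sum to
\[
 \sum_{t\le s}g_{iab}(e_{c^{(t)}}\otimes q^{(t)})
 +\sum_{t\le s}\bigl[x_t(a)\bar v_t(a)-\one\{a_t=a\}v_t(a)\bigr].
\]
The last sum is a martingale whose increments have conditional range at most $2$. It ever exceeds $2B$ with probability at most $e^{-2B^2/H}\le e^{-\eta B}$. Outside these two events, \eqref{eq:audit} gives $D_{ab}(s)\le15B$ for all $s$. A union bound over $i,a,b$ proves part~2.

\paragraph{Regret up to the alarm.}
Now let the opponents be arbitrary. Let $\tau$ be the minimum of $s$ and the alarm time. The realized gain from replacing $a$ by $b$ through round $\tau$ equals
\[
 D_{ab}(\tau)
 +\sum_{t\le\tau}\bigl(\one\{a_t=a\}-x_t(a)\bigr)v_t(b)
 +\sum_{t\le\tau}\bigl[x_t(a)(v_t(b)-\bar v_t(b))-\zeta_t\bigr].
\]
The first term is at most $15B+2+1/\lambda$. For the other two, condition on the past and on all opponents' current actions. The second term is then a stopped martingale, with expected absolute value at most $\sqrt H$. Call the third term $Y$. Under the same conditioning,
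\[
 \E e^{-\lambda\zeta_t}=1-\lambda x_t(a)(v_t(b)-\bar v_t(b))\le e^{-\lambda x_t(a)(v_t(b)-\bar v_t(b))}.
\]
Optional stopping gives $\E e^{\lambda Y}\le1$, and hence $\E Y_+\le1/\lambda$. So the positive part of each pairwise gain has expectation $O(B)$. Swap regret is at most the sum of these positive parts.

\paragraph{Regret after the alarm.}
It remains to give a fallback with swap regret $O(\sqrt H)$. Such algorithms are known~\cite{HP}. We include a short proof for the form of regret used here.

Put $\gamma=H^{-1/2}$ and $\ell_t(b)=(1-v_t(b))/2$, and restart the clock. The learner samples from the stationary distribution $p_t$ of the stochastic matrix
\[
 P_t(a,b)\propto\exp\Bigl(-\gamma\sum_{s<t}p_s(a)\widehat\ell_s(b)\Bigr),
 \qquad\text{where}\quad
 \widehat\ell_t(b)=\frac{\ell_t(b)\one\{a_t=b\}}{p_t(b)+\gamma}.
\]
Sum the second-order exponential-weights bound over the rows, using $p_tP_t=p_t$ and $p_t(b)\widehat\ell_t(b)\le1$. Then substitute $\ell_t(a_t)=\langle p_t,\widehat\ell_t\rangle+\gamma\sum_b\widehat\ell_t(b)$. For every $\phi:A_i\to A_i$ this gives, pathwise,
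\[
 \sum_t\ell_t(a_t)-\sum_{t,a}p_t(a)\widehat\ell_t(\phi(a))
 \le\frac{|A_i|\ln|A_i|}\gamma+\frac{3\gamma}2\sum_{t,b}\widehat\ell_t(b).
\]
The right side has expectation $O(\sqrt H)$.

Next fix $a,b$ and put $X=\gamma p_t(a)\ell_t(b)\one\{a_t=b\}/p_t(b)$. Then
\[
 \gamma p_t(a)\widehat\ell_t(b)\le\frac{X}{1+X}\le\ln(1+X),
\]
and $X$ has conditional mean $\gamma p_t(a)\ell_t(b)$. So $\exp\bigl(\gamma\sum_tp_t(a)(\widehat\ell_t(b)-\ell_t(b))\bigr)$ is a supermartingale. As in the previous step, the positive part of
\[
 \sum_tp_t(a)\widehat\ell_t(b)-\sum_t\one\{a_t=a\}\ell_t(b)
\]
has expectation at most $1/\gamma+\sqrt H$. Summing over $a,b$ bounds the expected swap regret by $O(\sqrt H)$. All of these estimates hold conditionally on the history at the alarm, so part~1 follows.\qed

\subsection{Proof of Lemma~\ref{lem:charts}}\label{app:charts}

We use two standard facts about semialgebraic sets.
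\begin{itemize}
\item \emph{Fiber dimension} \cite[Chapter~4]{vdD}. If $F:X\to\R^D$ is semialgebraic and $\dim X=d+D$, then the set of $w$ with $\dim F^{-1}(w)>d$ has dimension less than $D$.
\item \emph{The Yomdin--Gromov lemma} \cite[Theorem~1]{BN}. A semialgebraic set $X\subseteq[0,1]^\ell$ of dimension $d'$ is the union of the images of finitely many $C^2$ maps $(0,1)^{d'}\to X$ whose partial derivatives of order at most two are bounded by an absolute constant. The number of maps is bounded in terms of $\ell$ and the number and degrees of the polynomials defining $X$. It does not depend on their coefficients.
\end{itemize}

\paragraph{Sufficient sets of dimension at most $d$.}
Normalize bonuses by setting $w_i(b)=0$ for one fixed action of each learner. They then range over $\R^D$, where $D=\sum_{i\ge1}(|A_i|-1)$. For fixed $\eta$, condition \eqref{eq:barrier} determines $w$ as a semialgebraic function of $(y,x)$. The domain of this function has dimension $d+D$, and its fibers are the sets $E_{\eta,w}$. By the first fact, we can choose $\eta_l\to0$ and $w_l\to0$ such that each $E_{\eta_l,w_l}$ has dimension at most $d$. These sets are sufficient by Lemma~\ref{lem:sufficient}.

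\paragraph{Passing to the limit.}
After clearing denominators, each $E_{\eta_l,w_l}$ is defined by $O(1)$ polynomials of degree $O(1)$. By the second fact, it is covered by $O(1)$ maps with bounded first and second derivatives. Adding dummy variables and repeating maps, we may assume that all have domain $(0,1)^d$ and that their number does not depend on $l$. The maps and their first derivatives are Lipschitz, so they extend to $[0,1]^d$. By the Arzel\`a--Ascoli theorem, along a subsequence they converge in $C^1$ to maps $\psi_\nu$ whose first derivatives are $O(1)$-bounded and $O(1)$-Lipschitz.

Averaging \eqref{eq:barrier} shows that, at a point of $E_{\eta_l,w_l}$, learner $i$ gains at most $|A_i|\eta_l+2\|w_l\|_\infty$ from any deviation. So the limit maps take values in $E_\NE$.

Let $E^*$ be the union of their images, and fix $U\in\R^A$. For each $l$, choose a pair in $E_{\eta_l,w_l}$ witnessing sufficiency for $U$. Along a further subsequence, these pairs lie in maps with the same index and their parameters converge. The limit pair lies in $E^*$. It witnesses sufficiency for $U$, because being a best response is a closed condition. Thus $E^*$ is sufficient.

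\paragraph{The quadratic bound.}
Add to the list every map obtained from some $\psi_\nu$ by freezing a subset of its variables at $0$ or $1$. We regard each as a map on $[0,1]^d$ that ignores the frozen variables. This multiplies the number of maps by at most $3^d$ and leaves $E^*$ unchanged.

Given $u_0$, choose one of the original maps and a parameter $\theta^*$ at which $\max_{E^*}u_0$ is attained. Freeze the coordinates of $\theta^*$ that equal $0$ or $1$, and let $\psi_\nu$ be the resulting map. The function $u_0\circ\psi_\nu$ has zero gradient at $\theta^*$. Its gradient is $O(1)$-Lipschitz, because $u_0(y,x)$ is multilinear with bounded coefficients. Taylor's theorem gives the stated inequality.\qed

\end{document}
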